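\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{Question}[thm]{Question}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\sT{{\mathcal T}}
\def\sH{{\mathcal H}}
\def\id{\mathrm{id}}
\def\sbs{\subset}

\begin{document}

\title{On the classification of maximal chains of continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two maximal chains of subcontinua of a continuum $X$ are equivalent if a
homeomorphism of $X$ takes one to the other. For many spaces $X$ such chains
cannot be classified by countable structures (G.~Basso, A.~Codenotti and
A.~Vaccaro). We show that the Sierpi\'nski carpet is one of these spaces, which
settles a question left open by the same authors. In fact, every orbit
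equivalence relation of a Polish group is Borel reducible to the equivalence of
chains on the carpet. The same holds for the Menger curve, the Hilbert cube and
all compact connected manifolds of dimension $>1$.
\end{abstract}
\maketitle

\section{Introduction}
A {\em continuum} is a non-empty compact connected metrizable space. A
{\em chain} on a continuum $X$ is a family of subcontinua which is linearly
ordered by inclusion and maximal with this property. Thus a chain describes a
way in which $X$ can grow continuously from a point. With the Vietoris topology
the chains form a compact metrizable space $\Phi(X)$, and the Polish group
$H(X)$ of homeomorphisms of $X$ acts on it continuously. Two chains are
{\em equivalent} if they lie in the same orbit. Spaces of maximal chains were
brought into topological dynamics by Uspenskij \cite{Us}, and $\Phi(X)$ has
become a basic tool in the study of minimal flows of homeomorphism groups
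\cite{Gu,GTZ,BCV}.

Let $E$ and $F$ be equivalence relations on Polish spaces $Y$ and $Z$. Then $E$
is {\em Borel reducible} to $F$ if there is a Borel map $f:Y\to Z$ such that
$yEy'$ holds exactly when $f(y)Ff(y')$ does. A relation is {\em classifiable by
countable structures} if it is Borel reducible to the isomorphism of countable
graphs. By an {\em orbit equivalence relation} we mean one induced by a
continuous action of a Polish group on a Polish space; Borel actions give
nothing more \cite{BK}. Such a relation is {\em complete} if all orbit
equivalence relations are Borel reducible to it. This is the complexity of the
isometry of Polish metric spaces \cite{GK}, of the isomorphism of separable
$C^*$-algebras \cite{Sa} and of the homeomorphism of compact metrizable spaces
\cite{Zi}. A complete relation is not Borel \cite{FS}, and by Hjorth's theory of
turbulence it is not classifiable by countable structures \cite{Hj}.

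The classification of chains was studied by Basso, Codenotti and Vaccaro
\cite{BCV}. They showed that chains on an arc or a circle are classifiable by
countable structures. They also showed, by proving generic turbulence, that this
fails for every strongly locally homogeneous Peano continuum other than the
circle, the sphere $S^2$ and the real projective plane. For the sphere they
expected it to fail too. For the Sierpi\'nski carpet, which is not homogeneous,
they proved that the action on chains is minimal and has no comeager orbit, and
they write in the Introduction: ``We leave the question of classifiability by
countable structures of chains on the Sierpi\'nski carpet open.''

We settle this question by finding the exact complexity of the relation.

\begin{thm}\label{main}
Let $X$ be the Sierpi\'nski carpet, the Menger curve, the Hilbert cube, or a
continuum with an open subset homeomorphic to $\R^n$ for some $n\ge2$. Then the
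equivalence of chains on $X$ is a complete orbit equivalence relation.
\end{thm}

In particular, chains on the carpet, on the sphere and on the projective plane
are not classifiable by countable structures. For the other closed manifolds of
dimension $>1$, the Menger curve and the Hilbert cube, the theorem replaces the
lower bound of \cite{BCV} by the best possible one. Among compact connected
manifolds there is thus no middle ground: chains are classifiable by countable
structures in dimension one, and in every higher dimension they are as hard to
classify as arbitrary compact metrizable spaces.

Some assumption on $X$ is needed, since $H(X)$ may be trivial.

\begin{Question}
Is the equivalence of chains complete for every non-degenerate homogeneous Peano
continuum other than the circle?
\end{Question}

Our proof uses chains of a special kind and says nothing about typical ones.

\begin{Question}
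Is the action of $H(X)$ on $\Phi(X)$ generically turbulent when $X$ is the
Sierpi\'nski carpet?
\end{Question}

\section{Proof of the main theorem}
We first code the orbits of a given action by countable sets of marked points in
a square, and then build chains from which the marked points can be read off.
The idea of sliding marked points along vertical segments goes back to Hjorth's
work on homeomorphisms of the square \cite{Hj}. Our points accumulate on sets
resembling the hairy arc of Aarts and Oversteegen \cite{AO}.

Fix a continuous action of a Polish group $G$ on a Polish space $Y$, a
compatible right-invariant metric $d$ on $G$, and a countable dense subgroup
$\Gamma\sbs G$. Let $(U_j)_{j\in\N}$ be a base of $Y$ with $U_0=Y$, and put
$$
f_j(y)=\inf\bigl(\{d(g,1):gy\in U_j\}\cup\{1\}\bigr).
$$
These functions are upper semicontinuous, $f_0=0$, and
\begin{equation}\label{lip}
|f_j(uy)-f_j(vy)|\le d(u,v)\qquad(u,v\in G,\ y\in Y).
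\end{equation}
The function $f_j$ vanishes on $U_j$ and is positive outside the closure of
$U_j$. Hence {\em a point $y$ is determined by the set $\{j:f_j(y)=0\}$}.

Order the set $P=\Gamma\times\Q$ in the manner of Bishop and Phelps:
$(u,c)\preceq(u',c')$ if $c'\ge c+d(u,u')$. For $p=(u,c)$ and $\delta\in\Q$ write
$p+\delta=(u,c+\delta)$. A {\em labelled order} is a countable linearly ordered
set in which every point $q$ carries a label
$(u(q),c(q),j(q))\in\Gamma\times\Q\times\N$. We call $c(q)$ the {\em cost} and
$j(q)$ the {\em colour} of $q$. Isomorphisms preserve labels, and $+$ denotes the
ordered sum. The following proposition is proved in the Appendix.

\begin{prop}\label{orders}
There are labelled orders $A(p)$, $p\in P$, dense and without endpoints, with
these properties.
\begin{enumerate}
\item $(u(q),c(q))\succeq p$ for all $q\in A(p)$, and for every $j$ the label
$(p,j)$ occurs in $A(p)$.
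\item If $k\in\Gamma$ and $\delta\in\Q$, then changing every label $(u',c',j)$ to
$(u'k,c'+\delta,j)$ turns $A(u,c)$ into a copy of $A(uk,c+\delta)$.
\item If $\delta\ge0$ is rational and $p'\succeq p$, then $A(p)$ is isomorphic
to each of
$$A(p+\delta)+A(p),\quad A(p)+A(p+\delta),\quad A(p)+A(p')+A(p).$$
\item There is a sequence of finite partitions of $A(p)$ into convex sets, each
refining the preceding one, in which every part is a singleton or a copy of some
$A(p')$. Every point eventually forms a singleton part. Every part which is a
copy of $A(p')$ contains a part of the next partition which is a copy of the same
$A(p')$.
\end{enumerate}
\end{prop}

Let $I=[0,1]$, and identify $A(1,1)$, as an ordered set, with $D=\Q\cap(0,1)$.
All costs are then at least $1$. A {\em block of type $p$} is an open interval
whose intersection with $D$ is a copy of $A(p)$. By (1) and (3), {\em costs tend
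to infinity at both ends of every block}. The $n$-th partition in (4) gives
finitely many disjoint blocks, which we call blocks {\em of rank $n$}. They cover
all but finitely many points of $I$, and their maximal length tends to zero. In
particular, every colour is dense in $I$. For $y\in Y$ and $q\in D$ put
$$
\ell_y(q)=\exp\bigl(-c(q)-f_{j(q)}(u(q)y)\bigr)\in(0,1/e].
$$
Our code for $y$ is the coloured set of points $(q,\ell_y(q))$, $q\in D$.

Let $\sH$ be the group of increasing homeomorphisms of $I$. Let $\sT$ be the
group of homeomorphisms of $I^2$ of the form
$$
T(t,s)=(h(t),\varphi_t(s)),
$$
where $h,\varphi_t\in\sH$, $h(D)=D$ and $\varphi_0=\varphi_1=\id$. We regard
$\sT$ as a closed subgroup of $H(I^2)\times\mathrm{Sym}(D)$, with $D$ discrete, so
$\sT$ is a Polish group. A basic neighbourhood of the identity consists of those
$T$ which are uniformly close to the identity and for which $h$ fixes a given
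finite subset of $D$. Say that $T$ {\em carries $y$ to $z$} if
$$
j(h(q))=j(q)\quad\text{and}\quad\varphi_q(\ell_y(q))=\ell_z(h(q))
\qquad\text{for all }q\in D.
$$
This notion is compatible with products and inverses.

\begin{prop}\label{swindle}
Let $V$ be a block of type $(u,c)$, let $k\in\Gamma$, and let $\delta\ge d(uk,u)$
be a positive rational. There is $T\in\sT$ which is the identity outside
$V\times I$, changes second coordinates by at most $2\delta$, and satisfies
$j(h(q))=j(q)$ and $\varphi_q(\ell_{ky}(q))=\ell_y(h(q))$ for all $q\in D\cap V$
and $y\in Y$.
\end{prop}

\begin{proof}
We use a form of the Eilenberg swindle. Put $v=uk$. By (3),
\begin{align*}
A(u,c)&\cong A(u,c+\delta)+A(u,c)\\
&\cong A(u,c+\delta)+A(v,c+2\delta)+A(u,c+\delta)+A(u,c)\\
&\cong A(u,c+\delta)+A(v,c+2\delta)+A(u,c).
\end{align*}
Keep applying this formula to the leftmost summand and its mirror image to the
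rightmost one. The least cost in the two outer summands tends to infinity, so
every point eventually leaves them. Therefore
$$
A(u,c)\cong\sum_{n\in\Z}A(u_n,c_n),
$$
where $(u_n,c_n)=(u,\,c+|n|\delta/2)$ for even $n$, and
$(u_n,c_n)=(v,\,c+(|n|+3)\delta/2)$ for odd $n$. Note that
$|c_n-c_{n-1}|\le2\delta$. Exchanging $u$ and $v$ and shifting the index, we get
$A(v,c)\cong\sum_{n}A(u_n,c_{n-1})$.

The order $D\cap V$ is a copy of $A(u,c)$, and it becomes a copy of $A(v,c)$ when
each $u(q)$ is replaced by $u(q)k$. Compare the two decompositions term by term,
using (2). We obtain consecutive blocks $V_n$, $n\in\Z$, covering $D\cap V$, and
an order automorphism $h$ of $D\cap V$, such that for $q\in D\cap V_n$ we have
$c(q)\ge c_{n-1}$ and
$$
u(h(q))=u(q)k,\qquad c(h(q))=c(q)+c_n-c_{n-1},\qquad j(h(q))=j(q).
$$
Thus $\ell_y(h(q))=e^{c_{n-1}-c_n}\ell_{ky}(q)$. Extend $h$ to an element of
$\sH$ which is the identity outside $V$.

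Since costs tend to infinity at the ends of $V_n$, there is a continuous function
$m_n:\overline{V_n}\to[0,e^{-c_{n-1}}]$ which vanishes at the ends and satisfies
$m_n(q)\ge e^{-c(q)}$ for $q\in D\cap V_n$. For $t\in V_n$ let
$\varphi_t\in\sH$ be linear with slope $e^{c_{n-1}-c_n}$ on $[0,m_n(t)]$ and
affine on $[m_n(t),1]$. For all other $t$ let $\varphi_t=\id$. If $t\in V_n$, then
$$
\|\varphi_t-\id\|_\infty=m_n(t)\,|e^{c_{n-1}-c_n}-1|
\le|e^{-c_n}-e^{-c_{n-1}}|.
$$
The last number is at most $2\delta$ and tends to zero as $|n|\to\infty$. Hence
$\varphi_t$ depends continuously on $t$, and $T$ is as required.
\end{proof}

\begin{prop}\label{carry}
If $y$ and $z$ lie in the same $G$-orbit, then some $T\in\sT$ carries $y$ to $z$.
\end{prop}

\begin{proof}
If $z\in\Gamma y$, apply Proposition~\ref{swindle} to $V=(0,1)$. We need a local
version of this fact:

\smallskip
$(*)$ {\em For every neighbourhood $W$ of the identity in $\sT$ there is a
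neighbourhood $U$ of $1$ in $G$ such that for all $k\in\Gamma\cap U$ and $y\in Y$
some element of $W$ carries $y$ to $ky$.}
\smallskip

Take a rational $\delta>0$ and a rank $n$. Let $F$ be the finite set of points of
$D$ which lie in no block of rank $n$. Let $U$ consist of those $k$ for which
$d(uk,u)<\delta$ whenever $u$ occurs in the type of a block of rank $n$ or in the
label of a point of $F$. Given $k\in\Gamma\cap U$, apply
Proposition~\ref{swindle} in every block of rank $n$. The resulting map does what
is needed to carry $ky$ to $y$, except over the points $q\in F$, where it is the
identity. For these points $|\ell_{ky}(q)-\ell_y(q)|<\delta$ by (\ref{lip}).
Moreover, $\ell_y(q')\to0$ as $q'\to q$, $q'\ne q$, because $q$ is an end of a
block on each side. So we can push $(q,\ell_{ky}(q))$ to $(q,\ell_y(q))$ by a
vertical move of size $<\delta$, supported in a thin rectangle which misses all
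other marked points. We get $T\in\sT$ which carries $ky$ to $y$. If $n$ is large
and $\delta$ is small, then $T^{-1}\in W$. This proves $(*)$.

Now let $z=ky$ with $k\in G$. We argue by approximate intertwining. Fix a complete
compatible metric $\rho$ on $\sT$. For $T\in\sT$ and $n\in\N$ let $U(T,n)$ be a
symmetric open neighbourhood of $1$, of diameter $<2^{-n}$, which satisfies $(*)$
for $W=\{R:\rho(RT,T)<2^{-n}\}$. We construct $a_n,b_n\in\Gamma$ and
$T_n,T'_n\in\sT$ such that $T_n$ carries $y$ to $a_ny$, $T'_n$ carries $z$ to
$b_nz$, and
$$
k_n=b_nka_n^{-1}\in U(T_n,n).
$$
Start with $a_0=1$, $T_0=\id$ and any suitable $b_0$ and $T'_0$. Given the $n$-th
terms, pick $g\in\Gamma\cap U(T_n,n)$ so close to $k_n$ that
$k_ng^{-1}\in U(T'_n,n)$. Put $a_{n+1}=ga_n$, and use $(*)$ to find $T_{n+1}$ with
$\rho(T_{n+1},T_n)<2^{-n}$. Next pick $g'\in\Gamma\cap U(T'_n,n)$ so close to
$gk_n^{-1}$ that $g'k_ng^{-1}\in U(T_{n+1},n+1)$. Put $b_{n+1}=g'b_n$, and find
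$T'_{n+1}$ with $\rho(T'_{n+1},T'_n)<2^{-n}$.

Let $T_n\to T$ and $T'_n\to T'$. Fix $q\in D$. For all large $n$ the permutation
of $D$ induced by $T_n$ sends one and the same point $q_1$ to $q$, and the one
induced by $T'_n$ sends one and the same point $q_2$ to $q$. These three points
have the same colour, and
$$
T(q_1,\ell_y(q_1))=\lim(q,\ell_{a_ny}(q)),\qquad
T'(q_2,\ell_z(q_2))=\lim(q,\ell_{b_nz}(q)).
$$
The limits are equal by (\ref{lip}), since $b_nz=k_na_ny$ and
$d(u(q)k_n,u(q))\to0$. Hence $(T')^{-1}T$ carries $y$ to $z$.
\end{proof}

To recover the orbit from the code, we look at where the marked points
accumulate. For $t\in I$ let $L_j^y(t)$ be the upper limit of $\ell_y(q)$ as $q$
tends to $t$ through points of colour $j$ different from $t$. The function
$L=L_0^y$ does not depend on $y$. Put
$$
E=\{(t,L(t)):L(t)>0\}\sbs I^2.
$$

\begin{prop}\label{tops}
We have $L_j^y(t)>0$ if and only if $L(t)>0$, and $L$ vanishes on
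$D\cup\{0,1\}$. The space $E$ is non-empty and Polish. It has a dense $G_\delta$
subset $E_0$ such that for every $(t,L(t))\in E_0$ there is $g\in G$ with
$$
L_j^y(t)=L(t)\exp(-f_j(gy))\qquad\text{for all $j$ and $y$.}
$$
\end{prop}

\begin{proof}
If $t$ lies in no block of some rank, then costs tend to infinity near $t$, and
all $L_j^y(t)$ vanish. This applies to $t\in D\cup\{0,1\}$. Otherwise let
$(u_n,c_n)$ be the type of the block of rank $n$ which contains $t$. By (1) these
types increase with $n$. By (1) and (\ref{lip}), the maximum of $\ell_y$ on the
points of colour $j$ in that block is $\exp(-c_n-f_j(u_ny))$. Thus
\begin{equation}\label{top}
L_j^y(t)=\lim_n\exp(-c_n-f_j(u_ny)).
\end{equation}
As $0\le f_j\le1$, the first assertion follows. The function $L$ is upper
semicontinuous, so $E$ is a $G_\delta$ in $I^2$.

Suppose $L(t)>0$. Then $c_n$ increases to $-\log L(t)$, and
$d(u_n,u_m)\le c_m-c_n$ for $m>n$. So $u_n$ converges to a point $\hat u(t)$ of
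the completion $\hat G$ of $(G,d)$. For every $t'$ in the same block of rank $n$
with $L(t')>0$ we have $d(u_n,\hat u(t'))\le-\log L(t')-c_n$. It follows that
$\hat u$ is continuous as a map from $E$ to $\hat G$. Being Polish, $G$ is a
$G_\delta$ in $\hat G$, so $E_0=\hat u^{-1}(G)$ is a $G_\delta$ in $E$. On $E_0$
the required formula holds with $g=\hat u(t)$, by (\ref{lip}) and (\ref{top}).

Finally, consider a block of rank $n$ and type $(u,c)$. By (4) it contains a nested
sequence of blocks of all higher ranks and of the same type. Their closures shrink
to a point $t'$, and $L(t')\ge e^{-c}$ by (1). So $t'$ is not an end of any of
these blocks, and therefore lies in all of them. Hence $L(t')=e^{-c}$ and
$\hat u(t')=u\in G$. This shows that $E_0$ is non-empty. Applied to the blocks
containing a given $t$ with $L(t)>0$, it shows that $E_0$ is dense in $E$.
\end{proof}

Elements of $\sT$ take no account of the holes of a carpet. The next proposition
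will give us the room to adjust them. Let
$\sH_0=\{\varphi\in\sH:\varphi(1/2)=1/2\}$. Fix a family $(\theta_r)_{r\in D}$ in
$\sH_0$ such that $\{\theta_r:r\in D\cap V\}$ is dense in $\sH_0$ for every
non-empty open interval $V\sbs I$.

\begin{prop}\label{flex}
For every $\psi\in\sH_0$ there are an order automorphism $\sigma$ of $D$ and a
path $\Psi:I\to\sH_0$, staying as close to $\psi$ as we please, such that
$\Psi(0)=\Psi(1)=\psi$ and $\Psi(r)=\theta_{\sigma(r)}\theta_r^{-1}$ for all
$r\in D$.
\end{prop}

\begin{proof}
We go back and forth, starting with the empty map and the constant path. Suppose
that $\sigma$ is a finite partial automorphism and that the equation holds on its
domain. We can add a pair $(r,r')$ to $\sigma$, with either coordinate prescribed,
so that $\chi=\Psi(r)^{-1}\theta_{r'}\theta_r^{-1}$ is arbitrarily close to $\id$.
Indeed, if $r$ is prescribed, take $r'$ in the appropriate interval with
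$\theta_{r'}$ close to $\Psi(r)\theta_r$. If $r'$ is prescribed, fix $r_0$ in the
appropriate interval, and take $r$ close to $r_0$ with $\theta_r$ close to
$\Psi(r_0)^{-1}\theta_{r'}$.

Choose a continuous $\beta:I\to I$ which equals $1$ at $r$ and vanishes at $0$, at
$1$ and on the old domain of $\sigma$. Replace $\Psi(t)$ by
$\Psi(t)\circ((1-\beta(t))\id+\beta(t)\chi)$. The equation now holds at $r$ too.
Since $\Psi(I)$ is compact, the change is uniformly small in a fixed complete
metric on $\sH_0$ when $\chi$ is close to $\id$, whatever $\beta$ is. Make these
changes summable, with a small sum, and pass to the limit.
\end{proof}

We now build the spaces. We use the following classical results.
\begin{itemize}
\item If one removes from $S^2$ a sequence of open Jordan domains with pairwise
disjoint closures, dense union and diameters tending to zero, the rest is
homeomorphic to the Sierpi\'nski carpet \cite{Wh}.
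\item A one-dimensional Peano continuum with no local cut points and no non-empty
planar open subset is homeomorphic to the Menger curve \cite{An}.
\item The quotient of $S^2$ by an upper semicontinuous decomposition into proper
non-separating continua is a sphere \cite{Mo}.
\item A monotone map of a closed disc onto itself which is the identity on the
boundary is a uniform limit of homeomorphisms \cite{Yo}.
\end{itemize}

Let $\Delta$ be the disc obtained from $I^2$ by collapsing $I\times\{0\}$ to a
point $o$ and $I\times\{1\}$ to another point. We keep the coordinates $(t,s)$ and
call $s$ the {\em height}. The image $M_t$ of $\{t\}\times I$ is a {\em meridian};
thus $\partial\Delta=M_0\cup M_1$. Fix a carpet $S\sbs\Delta$ with outer boundary
$\partial\Delta$. Its {\em holes} are the components of $\Delta\setminus S$. By the
theorems of Moore and Schoenflies, there is a monotone surjection
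$\kappa:\Delta\to\Delta$ which is constant on each hole and is the identity on
$\partial\Delta$. Choose homeomorphisms $\kappa_m$ of $\Delta$ which converge
uniformly to $\kappa$. After composing them with the cones over the inverses of
their boundary values, we may assume that each $\kappa_m$ is the identity on
$\partial\Delta$.

Let $Q=I^\N$, and identify $\Delta$ with $\Delta\times\{0\}\sbs\Delta\times Q$. Let
$B\sbs\Delta\times Q$ be one of three continua: $\Delta$, $S$, or
$S\cup\bigcup_i\mu_i$. Here $\mu_i$ is a copy of the Menger curve which lies in the
product of the closure of the $i$-th hole with $2^{-i}Q$ and meets $\Delta$ exactly
in the boundary of that hole. To get $\mu_i$, map a circle in the Menger curve
homeomorphically onto the boundary of the hole and extend to a map into the closed
hole. For the second coordinate take a map which vanishes exactly on the circle and
is injective off it.

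Let $K\sbs I$ be the Cantor set. Its gaps are ordered like $D\times D$ with the
lexicographic order, so we can index them accordingly as $J(q,r)$. The
{\em colour} of $J(q,r)$ is $j(q)$. Let $N_q$ be the least closed interval which
contains all $J(q,r)$, $r\in D$. These intervals are pairwise disjoint. There are
non-decreasing continuous surjections $\pi:I\to I$ and $\pi_q:N_q\to I$ such that
$\pi(N_q)=\{q\}$ and $\pi_q(J(q,r))=\{r\}$. A point outside $D$ has just one
preimage under $\pi$, and this preimage lies in $K$.

Enumerate the gaps also as $J_1,J_2,\dots$. Let $y\in Y$. Let
$\lambda_q^y\in\sH$ send $1/2$ to $\ell_y(q)$ and be affine on both halves of $I$.
For $J_n=J(q,r)=(a,b)$ define embeddings $\omega_n^y:\Delta\to\Delta$ and
$\eta_n^y:B\to\Delta\times Q$ by
\begin{align*}
\omega_n^y(t,s)&=\bigl(a+t(b-a),\ \lambda_q^y\theta_r(s)\bigr),\\
\eta_n^y(x,w)&=\bigl(\omega_n^y\kappa_m(x),\ w/n\bigr),
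\end{align*}
where $m$ is the least index for which $\omega_n^y\kappa_m$ is at uniform distance
$<1/n$ from $\omega_n^y\kappa$. Put
$$
X_y=\bigcup_{t\in K}M_t\ \cup\ \bigcup_n\eta_n^y(B).
$$
This is a continuum. The {\em piece} $\eta_n^y(B)$ is attached to the rest of $X_y$
along $M_a\cup M_b$. The remaining part of the piece is dense in it and open in
$X_y$.

\begin{prop}\label{spaces}
For the three choices of $B$, the space $X_y$ is, respectively, the disc $\Delta$,
a Sierpi\'nski carpet, and a Menger curve.
\end{prop}

\begin{proof}
The first case is clear. Since $\kappa$ is constant on holes, the images of the
holes under $\omega_n^y\kappa_m$ have diameter at most $2/n$. So all these images
together form a null sequence, and the second case follows from Whyburn's theorem.

In the third case $X_y$ is the union of a carpet $S'$ and a null sequence of
disjoint Menger curves, each meeting $S'$ in a circle, and the union of these
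circles is dense in $S'$. Such a space is a Peano continuum, it is one-dimensional
by the sum theorem, and none of its non-empty open subsets is planar. Suppose that
$U$ is open and connected, $x\in U$, and $U\setminus\{x\}$ is the union of disjoint
open sets $V$ and $W$. It suffices to show that one of them contains a punctured
neighbourhood of $x$, for then the other is clopen in $U$ and so is empty. This is
clear if $x\notin S'$. If $x\in S'$, a connected punctured neighbourhood $O$ of $x$
in $S'$ lies in one of the two sets, say in $V$. If $x$ belongs to an attached
curve, a connected punctured neighbourhood of $x$ in that curve meets $O$ and hence
lies in $V$. Any other attached curve which comes close enough to $x$ is contained
in $U$ and meets $O$, so it lies in $V$ as well. Thus there are no local cut
points, and Anderson's theorem applies.
\end{proof}

The same argument applies to $B$ itself. So in all three cases $B$ is a Peano
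continuum in which every arc is nowhere dense.

Next we build the chains. The values of a continuous non-decreasing path of
subcontinua, going from a singleton to the whole space, form a chain. Indeed, if a
non-empty closed set $F$ is comparable with all of them, then the times at which
the path is contained in $F$ and the times at which it contains $F$ form two
non-empty closed sets. These sets cover the time interval, so they meet. The
{\em front} of a proper member $F$ of a chain $C$ is the set
$$
\bigcap\{\overline{F'\setminus F}:F'\in C,\ F'\supsetneq F\}.
$$

For each $j\in\N$ choose $j+1$ points of $M_0$ with heights in $[1/2,1)$, the
lowest being $(0,1/2)$. From each of them draw a path in $B$ which is made of
countably many arcs and has no initial segment contained in $M_0$. For this it is
enough to take a sequence in $B\setminus M_0$ converging to the point, and to join
its consecutive terms by arcs whose diameters tend to zero. Define a continuous
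non-decreasing path of continua $B_j(\tau)\sbs B$, $\tau\in I$, as follows. Start
with $B_j(0)=M_0$. During $[0,1/2]$ grow along the $j+1$ paths simultaneously.
During $[1/2,1)$ grow along a sequence of consecutive arcs which starts in $M_0$
and visits a dense subset of $B$. End with $B_j(1)=B$. For $\tau<1$ the set
$B_j(\tau)$ is nowhere dense in $B$, by the Baire theorem.

For $t\in K$ let $F_t^y$ be the union of the meridians over $K\cap[0,t]$ and of the
pieces over the gaps contained in $[0,t]$. If $J_n=(a,b)$ has colour $j$, put
$$
F^y_{a+\tau(b-a)}=F_a^y\cup\eta_n^y(B_j(\tau))\qquad(0<\tau<1).
$$
The path $t\mapsto F_t^y$ is non-decreasing, and it is continuous on $K$ and on
every closed gap. Hence it is continuous. It leads from $M_0$ to $X_y$. Adding
$\{o\}$ and the subarcs of $M_0$ which contain $o$, we get a chain $C_y$ on $X_y$.
The following properties are immediate from the construction.
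\begin{enumerate}
\item[(a)] The regular closed members of $C_y$ are exactly the sets $F_t^y$ with
$t\in K\setminus\{0\}$. For $t\in K\cap(0,1)$ the boundary of $F_t^y$ in $X_y$ is
$M_t$.
\item[(b)] If $J(q,r)=(a,b)$, the front of $F_a^y$ consists of $j(q)+1$ points of
$M_a$, and the lowest of them is $(a,\ell_y(q))$.
\item[(c)] The front of every proper member is finite or lies in a meridian.
\end{enumerate}

\begin{prop}\label{reduction}
Points $y,z\in Y$ lie in the same orbit if and only if some homeomorphism
$f:X_y\to X_z$ takes $C_y$ to $C_z$. In that case $f$ can be chosen to be the
identity on $\partial\Delta$.
\end{prop}

\begin{proof}
Suppose that $y$ and $z$ lie in the same orbit. By Proposition~\ref{carry}, some
$T(t,s)=(h(t),\varphi_t(s))$ in $\sT$ carries $y$ to $z$. For $q\in D$ the map
$(\lambda^z_{h(q)})^{-1}\varphi_q\lambda^y_q$ belongs to $\sH_0$. Apply
Proposition~\ref{flex} to it, obtaining $\sigma_q$ and $\Psi_q$. Put
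$$
\psi_t=\lambda^z_{h(q)}\,\Psi_q(\pi_q(t))\,(\lambda^y_q)^{-1}
\quad\text{for }t\in N_q,
$$
and $\psi_t=\varphi_{\pi(t)}$ for all other $t$. At the ends of $N_q$ we have
$\psi_t=\varphi_q$. We can choose the paths $\Psi_q$ so that the numbers
$\sup_{t\in N_q}\|\psi_t-\varphi_q\|_\infty$, $q\in D$, form a null sequence. Then
$\psi_t$ is continuous in $t$. Let $\tilde h\in\sH$ map each $J(q,r)$ affinely onto
$J(h(q),\sigma_q(r))$, and write $\tilde h(J_n)=J_{n'}$. The homeomorphism
$R(t,s)=(\tilde h(t),\psi_t(s))$ of $\Delta$ is the identity on $\partial\Delta$
and satisfies $R\,\omega_n^y=\omega_{n'}^z$ for all $n$.

Let $f$ be equal to $R$ on the meridians over $K$, and to
$\eta^z_{n'}(\eta^y_n)^{-1}$ on the $n$-th piece. These definitions agree where
both apply, because the maps $\kappa_m$ fix $\partial\Delta$. Thus $f$ is a
bijection of $X_y$ onto $X_z$. It takes $C_y$ to $C_z$, since $J_n$ and $J_{n'}$
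have the same colour. To prove continuity, compare $f$ with the continuous map
$\bar R(x,w)=(R(x),0)$ of $X_y$ to $\Delta\times Q$. As $n\to\infty$, we have
$n'\to\infty$. So, uniformly in $(x,w)\in B$, the point $\eta_n^y(x,w)$ is close to
$\omega_n^y\kappa(x)$ for large $n$, and its image $\eta_{n'}^z(x,w)$ is close to
$\omega_{n'}^z\kappa(x)=R\,\omega_n^y\kappa(x)$. Hence the distance between $f$ and
$\bar R$ on the $n$-th piece tends to zero. The map which equals $f$ on the first
$n$ pieces and $\bar R$ elsewhere is continuous, and these maps converge uniformly
to $f$. So $f$ is a homeomorphism.

Conversely, let $f$ take $C_y$ to $C_z$. Then $f(o)=o$. By (a), there is an order
automorphism $\gamma$ of $K$ such that $f(F^y_t)=F^z_{\gamma(t)}$ and
$f(M_t)=M_{\gamma(t)}$ for $t\in K\cap(0,1)$. As $f$ fixes $o$, it preserves the
order of heights on these meridians. Let $Z_j^y$ be the closure of the set of
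points $(a,\ell_y(q))$, where $(a,b)=J(q,r)$ runs over the gaps of colour $j$. By
(b), $f(Z_j^y)=Z_j^z$. Therefore, for $t\in K\cap(0,1)$, the map $f$ sends the
highest point of $M_t\cap Z_j^y$ to the highest point of
$M_{\gamma(t)}\cap Z_j^z$.

The height of the highest point of $M_t\cap Z_j^y$ is $L_j^y(\pi(t))$, unless
$\pi(t)$ is a point of $D$ of colour $j$. Indeed, if $\pi(t)\notin D$, the preimages
of the neighbourhoods of $\pi(t)$ form a base at $t$. If $\pi(t)\in D$ has another
colour, both numbers are zero. It follows from Proposition~\ref{tops} that
$L(\pi(t))>0$ if and only if $M_t\setminus\{o\}$ meets both $Z_0^y$ and $Z_1^y$.
The same holds for $z$. Consequently $f$ restricts to a self-homeomorphism of
$$
\tilde E=\{(t,L(\pi(t))):L(\pi(t))>0\}.
$$
The map $\pi$ is closed, and it is one-to-one over $I\setminus D$. So
$(t,s)\mapsto(\pi(t),s)$ is a homeomorphism of $\tilde E$ onto $E$. By the Baire
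theorem, there is a point $(t,s)\in\tilde E$ such that both it and its image under
$f$ correspond to points of $E_0$. Let $g,g'\in G$ be given by
Proposition~\ref{tops} for these two points. The equality $f_j(gy)=0$ says that
$M_t\cap Z_j^y$ and $M_t\cap Z_0^y$ have the same highest point. Likewise,
$f_j(g'z)=0$ says that $M_{\gamma(t)}\cap Z_j^z$ and $M_{\gamma(t)}\cap Z_0^z$ have
the same highest point. These two conditions are equivalent for every $j$. Hence
$gy=g'z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We must reduce the orbit equivalence relation on $Y$ to the equivalence of chains
on $X$. The numbers $\ell_y(q)$ are Borel functions of $y$. Hence so are the
embeddings $\eta_n^y$ and the compact sets $X_y$ and $F_t^y$. So is the chain $C_y$,
since the sets $F_t^y$ with rational $t$ are dense in its variable part.

Let $X$ be the carpet or the Menger curve, and choose $B$ accordingly. Embed
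$\Delta\times Q$ as a $Z$-set in a Hilbert cube $Q'$, and regard $X$ as one of the
spaces $X_y$. Homeomorphisms between $Z$-sets extend to $Q'$ \cite{vM}. So, by
Proposition~\ref{spaces}, all the sets $X_y$ lie in the $H(Q')$-orbit of $X$. For a
continuous action of a Polish group on a Polish space, the map of the group onto an
orbit has a Borel right inverse (\cite{Ke}, 12.17 and 15.2). Thus we can choose
$\alpha_y\in H(Q')$ with $\alpha_y(X_y)=X$ as a Borel function of $y$. By
Proposition~\ref{reduction}, the map $y\mapsto\alpha_y(C_y)$ is the required
reduction.

In the remaining cases take $B=\Delta$, so that $X_y=\Delta$ for all $y$. We enlarge
$\Delta$ to a continuum $N$ through a path of continua $N(\tau)$, $\tau\in I$. If
$n=2$, let the $N(\tau)$ be growing concentric discs. If $n\ge3$, let $N$ be the join
$\Delta*S^{n-3}$, which is an $n$-ball with boundary $\partial\Delta*S^{n-3}$. For the
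Hilbert cube let $N=\Delta*Q$; this is a Hilbert cube by Keller's theorem \cite{vM}.
In a join, let $N(\tau)$ be the set where the join parameter is at most $\tau$, so
that $N(0)=\Delta$. Identify $N$ with a round ball in the given copy of $\R^n$, or with
the whole of $X$ in the case of the Hilbert cube. Fix a continuous non-decreasing path
of continua from $N$ to $X$ (see \cite{IN}). Let $C'_y\in\Phi(X)$ consist of the
members of $C_y$, the sets $N(\tau)$ and the values of this last path.

A homeomorphism $f$ of $\Delta$ which is the identity on $\partial\Delta$ extends to
$N$, by the identity if $n=2$ and as $f*\id$ otherwise. It then extends to $X$ by the
identity. The extension preserves all the added members. So $C'_y$ and $C'_z$ are
equivalent if $y$ and $z$ lie in the same orbit. On the other hand, by (c), $\Delta$ is
the least member of $C'_y$ whose front contains a simple closed curve. Hence a
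homeomorphism of $X$ which takes $C'_y$ to $C'_z$ preserves $\Delta$ and takes $C_y$ to
$C_z$. By Proposition~\ref{reduction}, the map $y\mapsto C'_y$ is a reduction.
\end{proof}

\begin{remark}
We saw that our chains are maximal even among chains of non-empty closed sets. So
Theorem~\ref{main} also holds for the larger space of all maximal chains of closed
sets, which is the one considered in \cite{Us}.
\end{remark}

\section{Appendix: Construction of the orders $A(p)$}
We prove Proposition~\ref{orders} by the standard method of Fra\"\i ss\'e sequences
\cite{IS,Ku}.

Call the elements of $P$ {\em letters} and the elements of $P\times\N$
{\em terminals}. A {\em word} is a finite sequence of letters and terminals. A
{\em step} replaces one occurrence of a letter $p$ by one of the words
$$
(p+\delta)\,p,\qquad p\,(p+\delta),\qquad p\,a\,p,
$$
where $\delta\ge0$ is rational and $a$ is a letter $\succeq p$ or a terminal $(p,j)$.
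An {\em expansion} $w\to w'$ is the result of finitely many steps, together with the
map which assigns to each position of $w'$ its ancestor in $w$. Two expansions of $w$
are considered equal if they give the same word and the same map. An occurrence of a
terminal has exactly one descendant, which is the same terminal.

\begin{prop}\label{amalg}
For any expansions $w\to w'$ and $w\to w''$ there are expansions $w'\to w^*$ and
$w''\to w^*$ such that the two composite expansions $w\to w^*$ are equal.
\end{prop}

\begin{proof}
It suffices to complete two single steps by two single steps, since a rectangle can
then be filled with commuting squares. Steps at different positions commute. For two
steps at the same occurrence of $p$, the following list covers all cases up to symmetry;
in the first line $\delta\le\delta'$.
$$
\begin{array}{ll|l}
\text{first step}&\text{second step}&\text{common result}\\ \hline
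(p+\delta)\,p&(p+\delta')\,p&(p+\delta')\,(p+\delta)\,p\\
(p+\delta)\,p&p\,(p+\delta')&(p+\delta)\,p\,(p+\delta')\\
(p+\delta)\,p&p\,a\,p&(p+\delta)\,p\,a\,p\\
p\,a\,p&p\,a'\,p&p\,a\,p\,a'\,p
\end{array}
$$
In each line the last word is obtained from either of the other two by one step.
\end{proof}

Call a sequence of expansions $p=w_0\to w_1\to\cdots$ {\em generic} if every expansion
$w_n\to w$ can be followed by an expansion $w\to w_m$, for some $m>n$, so that the
composite is the given expansion $w_n\to w_m$. Each word has only countably many
expansions. So Proposition~\ref{amalg} allows us to meet these requirements one at a
time, and generic sequences exist. Identify each occurrence of a terminal with its
descendants. The terminals of the sequence then form a labelled order. Two generic
sequences starting at $p$ can be interleaved, by using the definition for each of them
in turn, so they give isomorphic labelled orders. This order is $A(p)$.

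The descendants of an occurrence of a letter $p'$ in a generic sequence form a generic
sequence starting at $p'$. Indeed, an expansion of a subword extends to the whole word,
and an expansion of the whole word restricts to the subword. Thus $w_n$ splits $A(p)$
into convex parts: a copy of $A(p')$ for each occurrence of a letter $p'$, and a
singleton for each terminal. Moreover, any expansion $p\to w$ is the beginning of a
generic sequence, so it too gives such a decomposition of $A(p)$.

Applied to single steps, this proves (3) and shows that every label $(p,j)$ occurs in
$A(p)$. The rest of (1) follows from the transitivity of $\preceq$. Property (2) holds
because the map $(u,c)\mapsto(uk,c+\delta)$ preserves the steps, the metric $d$ being
right-invariant. The partitions given by the words $w_n$ satisfy (4), since every step
applied to a letter reproduces that letter. Finally, each $w_n$ begins and ends with a
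letter and has a letter between any two terminals. As all the orders $A(p')$ are
non-empty, $A(p)$ is dense and has no endpoints. \qed

\end{document}
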